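\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Tr}{\mathcal{R}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Over-fitting of trimmed samples by stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two samples on the line, optimally trimmed slightly beyond the total variation distance between their laws, lie at Wasserstein distance $\mathrm{o}_P(n^{-1/2})$. This over-fitting theorem of \'Alvarez-Esteban, del Barrio, Cuesta-Albertos and Matr\'an was proved through a strong approximation of the quantile process. We obtain it by cutting the common part of the two laws into cells and giving each cell the smaller of its two sample frequencies. The estimates use only the binomial variance, the mean of a uniform order statistic and Markov's inequality. They need no smoothness and they yield a rate. We also give a short proof that the associated bootstrap test is consistent.
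\end{abstract}

\section{Moving mass vs.\ discarding it}

Two independent samples of size $n$ from the same regular law on the line are at quadratic Wasserstein distance of order $n^{-1/2}$. Most of this cost comes from long-range imbalances. One sample has about $\sqrt n$ more points than the other in some large interval, and the surplus must be pushed out of it. If a few observations may be discarded, the surplus does not have to move. Discarding is natural when two populations are expected to agree except for a fraction of their members, as in the following model from \cite{ABCM}.

\begin{defn}
Probabilities $P$ and $Q$ are \emph{$\alpha$-similar} if
\[
P=(1-\alpha)P_0+\alpha P',\qquad Q=(1-\alpha)P_0+\alpha Q'
\]
for some probabilities $P_0$, $P'$ and $Q'$.
\end{defn}

The least such $\alpha$ is the total variation distance $\dtv(P,Q)$. The central result of \'Alvarez-Esteban \textit{et al.}\ \cite[Theorem 2]{ABCM} concerns trimming beyond this level by $r_n/\sqrt n$, where $r_n\to\infty$ as slowly as we please. It states that the optimally trimmed samples are then at distance $\mathrm{o}_P(n^{-1/2})$, closer than two clean samples from a single law. Their proof reduces the problem to one sample and parametrizes its trimmings by absolutely continuous functions. It then replaces the quantile process by a Brownian bridge, using a strong approximation from \cite{CH}, linearizes the resulting variational problem, and approximates the bridge by Lipschitz functions.

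We replace these steps by one explicit trimming. Cut the common part of $P$ and $Q$ into $k$ cells, and in each cell keep the smaller of the two sample frequencies. This wastes mass of order at most $\sqrt{k/n}$. No mass then has to leave its cell, and the squared transportation cost is of order at most $1/(kn)$. For fixed $k$ the waste is negligible compared with $r_n/\sqrt n$, and $k$ can be taken as large as we like.

Section \ref{sec:over} states the theorem, under weaker assumptions than in \cite{ABCM} and with a rate, and discusses earlier work. Section \ref{sec:boot} treats its statistical consequence, the consistency of the bootstrap test \cite[Theorem 3]{ABCM}. The proofs are in the Appendix and rely on no result of \cite{ABCM}.

All probabilities are on $\mathbb R$. We observe independent samples $X_1,\dots,X_n$ i.i.d.\ $P$ and $Y_1,\dots,Y_m$ i.i.d.\ $Q$, with empirical measures $P_n$ and $Q_m$, and we always assume that $n/(n+m)\to\lambda\in(0,1)$. We write $\W^2(\mu,\nu)$ for the least value of $E(X-Y)^2$ over couplings of $\mu$ and $\nu$. The metric $\W$ equals the $L_2(0,1)$ distance between quantile functions. Mixing optimal couplings shows that, for weights $t_j\ge0$ with sum one,
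\begin{equation}\label{convex}
\W^2\Bigl(\sum_j t_j\mu_j,\sum_j t_j\nu_j\Bigr)\le\sum_j t_j\,\W^2(\mu_j,\nu_j).
\end{equation}

\section{Trimmings and the over-fitting theorem}\label{sec:over}

\subsection{Trimmings and the common core}

\begin{defn}
For $\alpha\in[0,1)$, the set $\Tr_\alpha(P)$ of \emph{$\alpha$-trimmings} of $P$ consists of the probabilities $R$ such that $(1-\alpha)R\le P$.
\end{defn}

Thus a reweighting of $X_1,\dots,X_n$ belongs to $\Tr_\alpha(P_n)$ if no observation receives weight above $1/(n(1-\alpha))$. We denote by $(P_{n,\alpha},Q_{m,\alpha})$ any measurable choice of a minimizer of $\W$ over the compact set $\Tr_\alpha(P_n)\times\Tr_\alpha(Q_m)$.

Suppose that $P$ and $Q$ have densities $f$ and $g$. Their \emph{common core} is $h=\min(f,g)$, and
\[
\alpha_0:=\dtv(P,Q)=\int(f-g)_+=1-\int h .
\]
We need only the following assumption.
\begin{itemize}
\item[(C)] There are $c>0$ and a union $S$ of $q<\infty$ disjoint bounded intervals of positive length such that, almost everywhere, $h\ge c$ on $S$ and $h=0$ outside $S$.
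\end{itemize}
In \cite{ABCM} the laws are supported in a common bounded interval, and their densities are bounded away from zero and have bounded derivatives. When $\alpha_0<1$ this gives (C) with $q=1$, whether the lower bound is understood on the common interval or on the supporting interval of each law.

\subsection{Earlier results and methods}

The similarity model is a two-sample form of Huber's contamination model \cite{Huber}, and trimmings of this kind appear in Gordaliza \cite{Gordaliza}. After \cite{ABCM}, del Barrio and Matr\'an \cite{BM1,BM2} studied the distance from $\Tr_\alpha(P_n)$ to $P$. For the uniform law on $[0,1]$ and a fixed $\alpha>0$, they show in \cite{BM2} that its exact order is $1/n$, removing a logarithmic factor from \cite{BM1}. That proof uses envelopes for the optimal trimming and exponential bounds for sums of spacings, and its constants depend on $\alpha$.

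Smirnov and Vershynin \cite{SV} thin two samples from one law to reduce their Kolmogorov distance. On the line, discarding a fraction of order $r_n/\sqrt n$ gives them a bound of order $(\log n)^2/(r_n\sqrt n)$. This improves on $n^{-1/2}$ only when $r_n$ outgrows $(\log n)^2$. A different route to inference on $\dtv(P,Q)$, by trimmed kernel embeddings, is taken by Inouzhe \cite{Inouzhe}.

Partitions into cells are classical in random matching \cite{AKT}, and we claim no novelty for using them to build trimmings. The closest construction we know is that of Raghvendra, Shirzadian and Zhang \cite{RSZ}. They match the smaller of two masses in each cell of a grid, bound the unmatched excess, and charge each transport the diameter of its cell, over several nested grids. With a single partition, a charge by diameter would prove the over-fitting theorem only for $r_n/n^{1/4}\to\infty$. We instead charge each cell its expected empirical transportation cost. This cost is inversely proportional to the number of points in the cell, and the weight of the cell cancels that number. One partition, independent of $n$, is then enough.

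Two further devices come from \cite{ABCM}. One is to label each observation as core or contamination. The other is to bound the bootstrap distance from below by a difference of means. Lemma \ref{lem} below is classical (see \cite{BL}), and we include its proof.

\subsection{Over-fitting with a rate}

\begin{thm}\label{main}
Assume {\rm(C)}, and let $\alpha_n\in(0,1)$ satisfy $\alpha_n\ge\dtv(P,Q)+r_n/\sqrt n$ with $r_n\to\infty$. Then
\[
\sqrt n\,\W(P_{n,\alpha_n},Q_{m,\alpha_n})\to0\qquad\text{in probability.}
\]
More precisely, the left-hand side is $\mathrm{O}_P(1/r_n)$.
\end{thm}

The first assertion contains Theorem 2 of \cite{ABCM}. For a fixed level above $\dtv(P,Q)$, the second gives a distance $\mathrm{O}_P(1/n)$, the order found in \cite{BM2} for uniform samples. Two remarks after the proof adapt it to the one-sample statement \cite[Theorem 5]{ABCM} and to normal mixtures, which have unbounded support.

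\section{Consistency of the bootstrap test}\label{sec:boot}

We recall the test of $\dtv(P,Q)\le\alpha$ proposed in \cite{ABCM}. Fix $\alpha\in[0,1)$ and $K>0$, and put $\alpha_n=\alpha+K/\sqrt{\min(n,m)}$, which is less than one for large $n$. Given the data, draw $n'$ and $m'=\lfloor n'm/n\rfloor$ independent observations from
\[
R_{n,m}=\frac{n}{n+m}P_{n,\alpha_n}+\frac{m}{n+m}Q_{m,\alpha_n}.
\]
Let $P^*_{n'}$ and $Q^*_{m'}$ be the two resulting empirical measures, and let $\Prob^*$ and $E^*$ denote probability and expectation given the data. With $a_{n,m}=(1/n+1/m)^{-1/2}$, the test rejects for small values of
\[
p^*_{n,m}=\Prob^*\bigl\{a_{n',m'}\W(P^*_{n'},Q^*_{m'})>a_{n,m}\W(P_{n,\alpha_n},Q_{m,\alpha_n})\bigr\}.
\]

\begin{thm}\label{boot}
Let $P$ and $Q$ have densities supported in a common bounded interval, and let $n'\to\infty$ with $n'=\mathrm{O}(n)$.
\begin{itemize}
\item[\rm(i)] If $\dtv(P,Q)<\alpha$ and {\rm(C)} holds, then $p^*_{n,m}\to1$ in probability.
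\item[\rm(ii)] If $\dtv(P,Q)>\alpha$, then $p^*_{n,m}\to0$ in probability.
\end{itemize}
\end{thm}

This contains Theorem 3 of \cite{ABCM}. Our proof needs neither the uniqueness nor the convergence of optimal trimmings. The level of the test at the boundary $\dtv(P,Q)=\alpha$ is a separate question, treated under a further hypothesis in \cite[Theorem 4]{ABCM}, and we do not revisit it.

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\section*{Appendix}

Throughout, $D_n=\W(P_{n,\alpha_n},Q_{m,\alpha_n})$.

\subsection{Proof of Theorem \ref{main}}

We start with the cost of sampling inside one cell.

\begin{lem}\label{lem}
Let $\mu$ be a probability concentrated on an interval, with density at least $b>0$ on that interval. The empirical measure $\hat\mu$ of $s$ independent draws from $\mu$ satisfies $E\,\W^2(\hat\mu,\mu)\le 1/(6b^2s)$.
\end{lem}

\begin{proof}
The quantile function $H$ of $\mu$ is $(1/b)$-Lipschitz. Write the ordered sample as $H(U_{(1)}),\dots,H(U_{(s)})$, where the $U_{(i)}$ are uniform order statistics. Expanding the square and using $E\sum_iU_{(i)}^2=s/3$ and $EU_{(i)}=i/(s+1)$, we get
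\[
b^2\,E\,\W^2(\hat\mu,\mu)\le E\sum_{i=1}^s\int_{(i-1)/s}^{i/s}(U_{(i)}-t)^2\dd t
=\frac23-\sum_{i=1}^s\frac{i}{s+1}\cdot\frac{2i-1}{s^2}=\frac1{6s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $k\ge1$ and cut each interval of $S$ into $k$ subintervals of equal $h$-mass. This gives cells $I_1,\dots,I_{qk}$ with masses $p_j=\int_{I_j}h\le1/k$. The probability $\mu_j$ with density $h/p_j$ on $I_j$ satisfies Lemma \ref{lem} with $b=ck$. Since $h\le f$ and $h\le g$, there are probabilities $P'$ and $Q'$ with
\[
P=\sum_jp_j\mu_j+\alpha_0P',\qquad Q=\sum_jp_j\mu_j+\alpha_0Q'.
\]
We may therefore generate each observation by drawing first a label, equal to $j$ with probability $p_j$ and to $0$ with probability $\alpha_0$, and then a value from the corresponding component. For $j\ge1$, let $N_j$ and $M_j$ be the numbers of $X$'s and $Y$'s with label $j$, and let $\mu_j^X$ and $\mu_j^Y$ be the empirical measures of these two groups. Omitting terms of zero weight, set
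\[
w_j=\min\Bigl(\frac{N_j}{n},\frac{M_j}{m}\Bigr),\qquad w=\sum_jw_j,\qquad T=\sum_jw_j\,\W^2(\mu_j^X,\mu_j^Y).
\]

\emph{The mass kept.} The counts are binomial, so $E|N_j/n-p_j|\le\sqrt{p_j/n}$, and likewise for $M_j$. Since $\sum_jp_j=1-\alpha_0$,
\begin{equation}\label{mass}
E|1-\alpha_0-w|\le\Bigl(\frac1{\sqrt n}+\frac1{\sqrt m}\Bigr)\sum_j\sqrt{p_j}\le q\sqrt k\,\Bigl(\frac1{\sqrt n}+\frac1{\sqrt m}\Bigr).
\end{equation}

\emph{The cost.} Given the labels, the observations with label $j$ are i.i.d.\ $\mu_j$. Lemma \ref{lem} and the triangle inequality through $\mu_j$ give, when $w_j>0$,
\[
E\bigl[w_j\,\W^2(\mu_j^X,\mu_j^Y)\mid\text{labels}\bigr]\le\frac{1}{3c^2k^2}\Bigl(\frac{w_j}{N_j}+\frac{w_j}{M_j}\Bigr)\le\frac1{3c^2k^2}\Bigl(\frac1n+\frac1m\Bigr).
\]
Summing over the $qk$ cells, we obtain
\begin{equation}\label{cost}
ET\le\frac{q}{3c^2k}\Bigl(\frac1n+\frac1m\Bigr).
\end{equation}

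\emph{The trimming.} Consider the event $A=\{w\ge1-\alpha_0-r_n/(2\sqrt n)\}$. As $\alpha_0+r_n/\sqrt n\le\alpha_n<1$, on $A$ we have both $w\ge1-\alpha_n$ and $w\ge(1-\alpha_0)/2$. On this event put
\[
R^X=\sum_j\frac{w_j}{w}\,\mu_j^X,\qquad R^Y=\sum_j\frac{w_j}{w}\,\mu_j^Y.
\]
The probability $R^X$ gives each $X_i$ weight at most $1/(nw)$, so $R^X\in\Tr_{\alpha_n}(P_n)$. Likewise $R^Y\in\Tr_{\alpha_n}(Q_m)$. By \eqref{convex}, on $A$,
\[
D_n^2\le\W^2(R^X,R^Y)\le T/w\le 2T/(1-\alpha_0).
\]
Markov's inequality, applied to \eqref{mass} and \eqref{cost}, now gives for every $t>0$
\begin{equation}\label{final}
\Prob(\sqrt n\,D_n>t)\le\Prob(A^c)+\Prob\Bigl(\frac{2nT}{1-\alpha_0}>t^2\Bigr)\le B\Bigl(\frac{\sqrt k}{r_n}+\frac1{kt^2}\Bigr),
\end{equation}
where $B$ depends only on $q$, $c$, $\alpha_0$ and $\sup(n/m)$. Letting $n\to\infty$ and then $k\to\infty$ proves the first assertion.

For the rate, fix $\eta>0$ and take $k=\lceil\eta^2r_n^2\rceil$ and $t=\eta^{-3/2}/r_n$. The right-hand side of \eqref{final} is then at most $B(2\eta+1/r_n)$.
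\end{proof}

\begin{rem}[One sample]
Suppose that $Q\in\Tr_{\alpha_0}(P)$ for some $\alpha_0\in[0,1)$, and that $(1-\alpha_0)Q$ has a density $h$ satisfying (C). Let $\alpha_0+r_n/\sqrt n\le\alpha_n<1$ with $r_n\to\infty$. Use the same cells and labels, but take the deterministic weights
\[
w=1-\alpha_0-\frac{r_n}{2\sqrt n},\qquad w_j=\frac{wp_j}{1-\alpha_0},
\]
so that $Q=\sum_j(w_j/w)\mu_j$. For fixed $k$, Chebyshev's inequality shows that the event $G=\{N_j/n\ge w_j\text{ for all }j\}$ has probability tending to one. On $G$ we have $R^X\in\Tr_{\alpha_n}(P_n)$. By \eqref{convex} and Lemma \ref{lem},
\[
n\,E\bigl[\W^2(R^X,Q)\mathbf 1_G\bigr]\le \frac{q}{6c^2kw}\le\frac{q}{3c^2k(1-\alpha_0)}.
\]
Hence $\sqrt n\,\W(\Tr_{\alpha_n}(P_n),Q)\to0$ in probability, which is Theorem 5 of \cite{ABCM}.
\end{rem}

\begin{rem}[Normal mixtures]
The proof allows countably many cells. If $c_j=\inf_{I_j}h>0$, then \eqref{mass} holds with $\sum_j\sqrt{p_j}$ in place of $q\sqrt k$, and \eqref{cost} holds with $\sum_j(p_j/c_j)^2$ in place of $q/(c^2k)$. So $\sqrt nD_n\to0$ in probability whenever the second sum can be made arbitrarily small with the first one finite.

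This covers any two finite mixtures of nondegenerate normal laws, such as those simulated in \cite{ABCM}. For these, $|(\log h)'(x)|\le C(1+|x|)$ almost everywhere and $h(x)\le Ce^{-x^2/C}$, for some $C$. Take the cells with endpoints $\pm\delta\log j$, $j\ge1$, where $0<\delta\le1$. The $j$th cell on either side has length at most $\delta/j$, and $\log h$ oscillates on it by at most $2C$. Thus $\sum_j(p_j/c_j)^2=\mathrm{O}(\delta^2)$, while the Gaussian bound on $h$ gives $\sum_j\sqrt{p_j}<\infty$.
\end{rem}

\subsection{Proof of Theorem \ref{boot}}

Let $J$ be an interval of length $L<\infty$ that supports $P$ and $Q$. Write $a=a_{n,m}$, $a'=a_{n',m'}$ and $D^*=\W(P^*_{n'},Q^*_{m'})$. We may regard the samples as initial segments of two infinite sequences.

\begin{proof}[Proof of {\rm(i)}]
Theorem \ref{main}, with $r_n=(\alpha-\alpha_0)\sqrt n$, gives $aD_n\to0$ in probability. The distance $D^*$ is at least the absolute difference of the bootstrap means. Hence
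\begin{equation}\label{means}
1-p^*_{n,m}\le\Prob^*(|Z^*|\le aD_n),\qquad Z^*=a'(\bar X^*-\bar Y^*).
\end{equation}
Given the data, $Z^*$ is a sum of independent centered terms, each bounded in absolute value by $L/\sqrt{\min(n',m')}$. Its variance $\sigma_n^2$ is the variance of $R_{n,m}$.

Choose $\delta>0$ so that $P+Q$ gives mass at most $(1-\alpha)/3$ to every interval of length $2\delta$. We have $R_{n,m}\le(P_n+Q_m)/(1-\alpha_n)$. By the Glivenko--Cantelli theorem, almost surely for all large $n$, every such interval has $R_{n,m}$-mass at most $1/2$. Taking the interval centered at the mean of $R_{n,m}$ gives $\sigma_n^2\ge\delta^2/2$.

Lindeberg's theorem now shows that, for almost every data sequence, $Z^*/\sigma_n$ is asymptotically standard normal. So for each $\varepsilon>0$, almost surely,
\[
\limsup_n\Prob^*(|Z^*|\le\varepsilon)\le2\varepsilon/\delta.
\]
Since $\Prob(aD_n\le\varepsilon)\to1$ and $\varepsilon$ is arbitrary, \eqref{means} proves (i).
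\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Approximating the indicator of $\{f>g\}$ in $L_1(P+Q)$, choose a Lipschitz function $\varphi\colon\mathbb R\to[0,1]$ with $\int\varphi\dd(P-Q)>\alpha$. The measures $P_n-(1-\alpha_n)P_{n,\alpha_n}$ and $Q_m-(1-\alpha_n)Q_{m,\alpha_n}$ are nonnegative and have mass $\alpha_n$. Therefore
\[
\int\varphi\dd(P_n-Q_m)\le\alpha_n+\operatorname{Lip}(\varphi)\,D_n,
\]
and the law of large numbers gives $\liminf_n D_n>0$ almost surely.

Let $F^*$ and $G^*$ be the distribution functions of $P^*_{n'}$ and $Q^*_{m'}$. Their quantile functions differ by at most $L$, so
\[
(D^*)^2\le L\int_0^1\bigl|(F^*)^{-1}-(G^*)^{-1}\bigr|=L\int_J|F^*-G^*|.
\]
Given the data, $F^*(x)-G^*(x)$ is centered and has variance at most $1/(2a')^2$. Hence $E^*(D^*)^2\le L^2/(2a')$, and Markov's inequality gives
\[
p^*_{n,m}\le\frac{L^2a'}{2a^2D_n^2}.
\]
This tends to zero almost surely, because $a'=\mathrm{O}(\sqrt n)$ and $a^2/n\to1-\lambda>0$.
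\end{proof}

\end{document}
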